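\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bA}{\mathbf{A}}

\begin{document}
\title[Empty convex bodies and lacunary dilates]
{A short proof that typical dilates of a lacunary sequence leave no large convex body empty}
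\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(a_n)_{n\in\N}$ be a real lacunary sequence, and let $\mu$ be a probability measure on $[0,1]^d$ with polynomial Fourier decay. Stefanescu proved that, for $\mu$-almost all $\bal$, convex bodies in the unit cube which avoid $a_1\bal,\dots,a_N\bal$ modulo $1$ have volume $O((\log N)^2/N)$. We give a short, self-contained proof. It consists of an induction over dyadic cubes and the observation that a very small translation of $\mu$ hardly changes the relevant integral. The proof yields the bound $O((\log N)/N)$, which is the true order of magnitude by a recent theorem of Peres and Yang.
\end{abstract}

\maketitle

\section{Introduction}
The dispersion of a finite set in $[0,1]^d$ is the largest volume of a test set containing none of its points. The test sets in this paper are all convex bodies in the cube, so that for $d=1$ we are measuring the longest gap. The points are the dilates $a_1\bal,\dots,a_N\bal$ of a lacunary sequence, reduced modulo $1$. For typical $\bal$ they imitate independent random points in many respects (see the survey \cite{abt}), which suggests a dispersion of order $(\log N)/N$.

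For applications to Littlewood-type problems, ``typical'' has to refer to an arbitrary measure $\mu$ with polynomial Fourier decay, which may be singular. In this setting Chow and Technau \cite{ct} obtained the bound $(\log N)^{3+\varepsilon}/N$ for $d=1$. Stefanescu lowered the exponent to $2+\varepsilon$ in \cite{st1}, and then proved the bound $(\log N)^2/N$ in every dimension \cite[Theorem 1]{st2}. That proof keeps about one term in $\log N$, estimates an exponential moment of a smoothed counting function through Poisson summation, truncation and a comparison of frequencies, and concludes with Hadwiger's theorem on inscribed boxes and a discretization of the rotation group.

Peres and Yang reached the order $(\log N)/N$ for integer sequences and Lebesgue measure on the circle in \cite{py1}. In \cite{py2} they showed in full generality that the dispersion is almost surely asymptotic to $d(\log N)/N$. They divide the indices into blocks separated by buffers, estimate pair correlations and second moments within each block, combine the blocks by means of compensated weights, and pass to $\mu$ by trigonometric approximation. Further arithmetic and geometric arguments give the exact constant. A related covering problem is treated in \cite{hssz}.

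Our aim is a simple proof of Stefanescu's theorem. We obtain the order $(\log N)/N$, though not the constant of \cite{py2}, so our contribution is the argument and not the bound. It needs no blocks, no moment or correlation estimates, and no information about sums of frequencies. Instead it rests on two observations. First, the set of $\bal$ whose dilates miss a given convex body has a convex hole at every scale $1/a_n$, and a direct induction shows that it occupies only a small part of every cube that is not too small. Second, Fourier decay allows us to translate $\mu$ by a tiny vector at negligible cost. Averaging over such translations replaces $\mu$ by a mixture of Lebesgue measures on cubes, to which the first observation applies.

\section{Main Result}

\begin{defin}[Lacunary sequence]
Positive real numbers $a_1,a_2,\dots$ form a \emph{lacunary sequence with growth factor $r>1$} if $a_{n+1}/a_n\ge r$ for all $n$.
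\end{defin}

\begin{thm}\label{main}
Suppose that $(a_n)_{n\in\N}$ is lacunary with growth factor $r>1$, and that $\mu$ is a Borel probability measure on $\R^d$ with
\begin{equation}\label{decay}
 |(\F\mu)(\bxi)|\ll(1+\|\bxi\|)^{-\Upsilon}\qquad(\bxi\in\R^d)
\end{equation}
for some $\Upsilon>0$. Then there is a constant $C=C(d,r,\Upsilon)$ such that the following holds for $\mu$-almost all $\bal$ and all $N\ge N_0(\bal)$: every convex body $\cC\subset[0,1]^d$ of volume at least $C(\log N)/N$ has one of the points $a_1\bal,\dots,a_N\bal$ modulo $1$ in its interior.
\end{thm}

\begin{rem}
For large $N$ the theorem covers all convex bodies of volume at least $\kappa(\log N)^2/N$, for any fixed $\kappa>0$. It therefore contains \cite[Theorem 1]{st2}, whichever implied constant is taken there.
\end{rem}

\section{Notation and Preparations}

Lebesgue measure on $\R^d$ is denoted by $\lambda$, the Euclidean norm by $\|\cdot\|$, and the indicator function of a set $B$ by $\ind_B$. We put $e(x)=\exp(2\pi ix)$ and $(\F\mu)(\bxi)=\int e(\bxi\cdot\bx)\,d\mu(\bx)$, and we use the same notation for the Fourier transform of an integrable function. Implied constants may depend on $d$, $\mu$, $\Upsilon$ and the sequence, but on nothing else.

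A \emph{convex body} is a compact convex set with non-empty interior. A \emph{cube} of side $\ell$ is a set $Q=\bx+[0,\ell)^d$ with arbitrary $\bx\in\R^d$. Halving all sides $j$ times partitions $Q$ into its \emph{dyadic subcubes of generation $j$}.

We need three elementary lemmas.

\begin{lem}\label{collar}
Let $H$ be a convex body, $Q$ a cube of side $\ell$, and $s>0$. The part of $(H+[-s,s]^d)\setminus H$ that lies in $Q$ has volume at most $2ds\ell^{d-1}$.
\end{lem}

\begin{proof}
Add the segment $[-s,s]$ to $H$ in one coordinate direction at a time. At each stage the set is convex, so each of its chords in the current direction grows by $2s$. By Fubini's theorem, its volume inside $Q$ grows by at most $2s\ell^{d-1}$.
\end{proof}

The second lemma is a classical construction; compare \cite[Theorem 2.6.1]{rudin}. Its merit is that the bound does not depend on the size or shape of the body.

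\begin{lem}\label{cutoff}
Let $S=-S$ be a convex body with $\bt+3S\subset(0,1)^d$. There is a function $f(\bx)=\sum_{\bk\in\Z^d}\hat f(\bk)e(\bk\cdot\bx)$ such that
\[
 \sum_{\bk\in\Z^d}|\hat f(\bk)|\le2^{d/2}
 \qquad\text{and}\qquad
 \ind_{\bt+S+\Z^d}\le f\le\ind_{\bt+3S+\Z^d}\ \text{ everywhere}.
\]
\end{lem}

\begin{proof}
The convolution $\phi=\lambda(S)^{-1}\,\ind_{\bt+2S}*\ind_S$ is continuous, and $\phi(\bx)$ is the proportion of $\bx+S$ that lies in $\bt+2S$. Hence $\ind_{\bt+S}\le\phi\le\ind_{\bt+3S}$. Let $f$ be the continuous $\Z^d$-periodic function that agrees with $\phi$ on $[0,1]^d$, so that $\hat f(\bk)=\F\phi(-\bk)$. Each of the sets $\bt+2S$ and $S$ lies in a cube of side $1$, so the Cauchy--Schwarz inequality and Parseval's identity give
\[
 \sum_{\bk}|\hat f(\bk)|
 =\frac1{\lambda(S)}\sum_{\bk}|\F\ind_{\bt+2S}(\bk)|\,|\F\ind_S(\bk)|
 \le\frac{\sqrt{\lambda(2S)\lambda(S)}}{\lambda(S)}=2^{d/2}.
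\]
Being continuous, $f$ therefore equals its Fourier series at every point.
\end{proof}

The third lemma is the only place where Fourier decay is used.

\begin{lem}\label{shift}
Assume \eqref{decay} with $0<\Upsilon\le1$. Let $G(\bal)=\sum_jb_je(\bxi_j\cdot\bal)$, where the $\bxi_j\in\R^d$ are arbitrary and $\sum_j|b_j|\le W<\infty$. Then for all $\bh\in\R^d$,
\[
 \left|\int G(\bal+\bh)\,d\mu(\bal)-\int G(\bal)\,d\mu(\bal)\right|\ll W\|\bh\|^{\Upsilon}.
\]
\end{lem}

\begin{proof}
The difference equals $\sum_jb_j\,(e(\bxi_j\cdot\bh)-1)\,(\F\mu)(\bxi_j)$. Now combine \eqref{decay} with
$|e(\bxi\cdot\bh)-1|\ll\min\{1,\|\bxi\|\|\bh\|\}\le\|\bxi\|^{\Upsilon}\|\bh\|^{\Upsilon}$.
\end{proof}

\section{Proof of Theorem \ref{main}}
From \cite{st2} we keep the outer frame, in which the Borel--Cantelli lemma is applied to polynomially many test sets, and the idea of using only late terms of the sequence, so that Fourier decay pays for multiplying out a product. Step 2 is modelled on the use of Whitney cubes to bound the dimension of porous sets; see \cite{mv,kr}. Dyadic intervals were used by Peres and Schlag \cite{ps} to bound the measure of a similar set from below. Averages over small translations also occur in \cite{py2}, where they are taken block by block; in Step 3 we average only once. The largest inscribed simplex in Step 5 is a standard device of convex geometry.

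\begin{proof}
\textbf{Step 1: Reductions:}
We may assume that $\Upsilon\le1$. Choose $q\in\N$ with $r^{q\Upsilon}\ge6^d$, and replace $(a_n)$ by $(a_{qn})$ and $r$ by $r^q$. Then
\begin{equation}\label{ratio}
 r^{\Upsilon}\ge6^d,\qquad\text{and in particular}\qquad r\ge2.
\end{equation}
It suffices to prove the theorem for the new sequence, with the indices $N<n\le2N$ in place of $n\le N$. Indeed, if $M$ is large and $N=\lfloor M/(2q)\rfloor$, then these terms are among the first $M$ terms of the original sequence, and $(\log N)/N\le4q(\log M)/M$. Accordingly, for a convex body $B\subset[0,1]^d$ we put
\[
 E_N(B):=\{\bal\in\R^d:\ a_n\bal\notin B+\Z^d\ \text{ for all }N<n\le2N\}.
\]

\medskip
\textbf{Step 2: Avoiding one body (Lebesgue measure):}
Fix $N$ and $B$, and write $E=E_N(B)$ and $v=\lambda(B)\le1$. For a cube $Q$ of side $\ell$, let $m(Q)$ be the number of indices $N<n\le2N$ with $a_n\ell\ge2$. We claim that every cube $Q$ satisfies
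\begin{equation}\label{leb}
 \lambda(E\cap Q)\le\exp(-cv\,m(Q))\,\lambda(Q),\qquad\text{where } c:=\frac{4^{-d}}{40d}.
\end{equation}

We use induction on $m=m(Q)$, the case $m=0$ being trivial. Let $m\ge1$, and let $a$ be the smallest of the $m$ terms counted. If $a\ell\ge4$, then the $2^d$ subcubes of the first generation have the same $m$ and $a$, and it is enough to prove \eqref{leb} for each of them. Repeating this, we may assume that $2\le a\ell<4$. Then $aQ$ contains $\bu+[0,1]^d$ for some $\bu\in\Z^d$. Hence $Q$ contains the convex body
\[
 H:=a^{-1}(B+\bu),
\]
which is disjoint from $E$ and has volume at least $4^{-d}v\lambda(Q)$.

Since $H$ is closed, $Q\setminus H$ is the disjoint union of the maximal dyadic subcubes of $Q$ that miss $H$. For $j\ge1$, let $w_j\lambda(Q)$ be the total volume of those of generation $j$. The parent of each of them meets $H$, so Lemma \ref{collar} applies with $s=2^{1-j}\ell$. We thus have
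\begin{equation}\label{weights}
 \sum_{j\ge1}w_j\le1-4^{-d}v\qquad\text{and}\qquad w_j\le4d\,2^{-j}.
\end{equation}
A subcube $Q'$ of generation $j\ge1$ satisfies $m(Q')<m$ because $a\ell<4$, and $m(Q')\ge m-j$ because $r\ge2$. The induction hypothesis therefore gives
\[
 \lambda(E\cap Q)\le\exp(-cvm)\,\lambda(Q)\sum_{j\ge1}w_j\exp(cvj).
\]
As $2cv\le1$, convexity of the exponential function yields $\exp(cvj)\le1+2cv\exp(j/2)$. By \eqref{weights},
\[
 \sum_{j\ge1}w_j\exp(cvj)\le1-4^{-d}v+8dcv\sum_{j\ge1}\Bigl(\frac{\sqrt e}{2}\Bigr)^j
 \le1-4^{-d}v+40dcv=1.
\]
This proves \eqref{leb}.

\medskip
\textbf{Step 3: Avoiding one body (general measures):}
Let $P\subset(0,1)^d$ be a closed parallelepiped of positive volume. Write $P=\bt+3S$ with $S=-S$, take $f$ from Lemma \ref{cutoff}, and put
\[
 G(\bal):=\prod_{N<n\le2N}\bigl(1-f(a_n\bal)\bigr),
 \qquad\text{so that}\qquad
 \ind_{E_N(P)}\le G\le\ind_{E_N(\bt+S)}.
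\]
Multiplying out the product shows that Lemma \ref{shift} applies to $G$ with $W=(1+2^{d/2})^N\le3^{dN}$. We average that lemma over $\bh$ in the cube $Q=[0,2/a_{N+1})^d$, where $\|\bh\|^\Upsilon\ll r^{-N\Upsilon}\le6^{-dN}$ by \eqref{ratio}. This gives
\[
 \mu(E_N(P))\le\int G\,d\mu
 =\int\left(\frac1{\lambda(Q)}\int_{\bal+Q}G\,d\lambda\right)d\mu(\bal)+O(2^{-N}).
\]
For every $\bal$ we have $m(\bal+Q)=N$. Bounding the inner average by \eqref{leb} with $B=\bt+S$, we obtain, uniformly in $P$,
\begin{equation}\label{gen}
 \mu(E_N(P))\le\exp\bigl(-3^{-d}c\,\lambda(P)N\bigr)+O(2^{-N}).
\end{equation}

\medskip
\textbf{Step 4: The almost sure statement:}
Put $C_1:=3^d(d^2+d+2)/c$. Let $\mathfrak P_N$ be the family of closed parallelepipeds in $(0,1)^d$ with vertices in $N^{-1}\Z^d$ and volume at least $C_1(\log N)/N$. A parallelepiped is determined by one vertex and its $d$ neighbours, so $\mathfrak P_N$ has at most $N^{d^2+d}$ members. By \eqref{gen},
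\[
 \sum_{N\ge2}\ \sum_{P\in\mathfrak P_N}\mu(E_N(P))
 \ll\sum_{N\ge2}\bigl(N^{-2}+N^{d^2+d}\,2^{-N}\bigr)<\infty.
\]
The Borel--Cantelli lemma shows that, for $\mu$-almost all $\bal$ and all $N\ge N_0(\bal)$, every $P\in\mathfrak P_N$ contains a point $a_n\bal$ modulo $1$ with $N<n\le2N$.

\medskip
\textbf{Step 5: Convex bodies:}
It remains to show that, for $N$ large in terms of $d$, every convex body $\cC\subset[0,1]^d$ with $\lambda(\cC)\ge2(6d)^dC_1(\log N)/N$ has a member of $\mathfrak P_N$ in its interior.

Let $\bx_0,\dots,\bx_d\in\cC$ span a simplex of maximal volume. If $\bx=\bx_0+\sum_iy_i(\bx_i-\bx_0)$ lies in $\cC$, then $|y_i|\le1$ for each $i$, since replacing $\bx_i$ by $\bx$ multiplies the volume of the simplex by $|y_i|$. Let $\bA$ be the matrix with columns $(\bx_i-\bx_0)/(3d)$, and let $T(\by)=\bx_0+\bA\by$. Then $T([0,3]^d)$ lies in the simplex, and so
\[
 T([0,3]^d)\subset\cC\subset T([-3d,3d]^d).
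\]
In particular $|\det\bA|\ge(6d)^{-d}\lambda(\cC)\ge2C_1(\log N)/N$. The entries of $\bA$ are at most $1$ in absolute value, so by Cramer's rule those of $\bA^{-1}$ are $O(N/\log N)$.

Round the entries of $\bx_0$ and $\bA$ to the nearest multiples of $1/N$, obtaining $T'(\by)=\bx_0'+\bA'\by$. All entries of $\bA^{-1}(\bx_0'-\bx_0)$ and $\bA^{-1}(\bA'-\bA)$ are then $O(1/\log N)$. Consequently
\[
 T^{-1}T'(\by)=\by+O\Bigl(\frac1{\log N}\Bigr)\ \text{ for }\by\in[1,2]^d,
 \qquad
 \frac{\det\bA'}{\det\bA}=1+O\Bigl(\frac1{\log N}\Bigr),
\]
with constants depending only on $d$. For large $N$, the parallelepiped $P=T'([1,2]^d)$ therefore lies in the open set $T((0,3)^d)\subset\cC$, and
\[
 \lambda(P)=|\det\bA'|\ge\tfrac12|\det\bA|\ge C_1\frac{\log N}{N}.
\]
Its vertices lie in $N^{-1}\Z^d$, so $P\in\mathfrak P_N$, as required.
\end{proof}

\end{document}
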